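\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\CSP}{\operatorname{CSP}}

\title{A Short Proof that a Balanced Linear Threshold Function\\ Can Be Approximation Resistant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short new proof of Potechin's theorem that some balanced linear threshold function (LTF) is unique games hard to approximate. We construct an explicit instance with sixteen constraints, of which every assignment satisfies exactly eight, although the standard semidefinite program satisfies them all.
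\end{abstract}

\section{Introduction}
In a constraint satisfaction problem (CSP), each constraint applies a fixed predicate $P$ to a tuple of literals, and the aim is to satisfy as many constraints as possible. Random guessing provides a baseline. The predicate is called approximable if some efficient algorithm beats this baseline by a constant on almost satisfiable instances, and approximation resistant otherwise. Telling the two kinds of predicate apart is a basic problem in the theory of approximation.

Many of the known algorithms descend from the semidefinite program (SDP) of Goemans and Williamson \cite{GW95}. In the other direction, H{\aa}stad \cite{Has01} proved that 3-XOR and 3-SAT are resistant unless $\mathrm{P}=\mathrm{NP}$. Assuming Khot's unique games conjecture \cite{Khot02}, Austrin and Mossel \cite{AM09} extended this to all predicates whose solutions support an unbiased pairwise independent distribution. Raghavendra \cite{Rag08} showed that any integrality gap for one standard SDP can be turned into unique games hardness, and Khot, Tulsiani, and Worah \cite{KTW14} characterized resistance in terms of first and second moments.

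Balanced linear threshold functions lie outside the criterion of Austrin and Mossel, since a linear form has mean zero under any unbiased distribution. Majority and its near relatives \cite{Hast05,CHIS12}, monarchy \cite{ABM10}, almost monarchy of large arity \cite{Pot19}, and most presidential type predicates \cite{HP20} are all approximable. Austrin, Benabbas, and Magen \cite{ABM10} conjectured that every balanced LTF is approximable, and Potechin \cite{Pot19} disproved this. As far as we know, his is the only proof in the literature. Here we give a simpler one.

\subsection{Our results}
\begin{definition}
A balanced LTF is a predicate $P=\sign(L)$ on $\{\pm1\}^k$, where $L(x)=\sum_{i=1}^k c_ix_i$ has no constant term and vanishes nowhere on $\{\pm1\}^k$.
\end{definition}

\begin{theorem}[Potechin \cite{Pot19}]\label{thm:main}
Some balanced LTF is unique games hard to approximate.
\end{theorem}

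As in \cite{Pot19}, the theorem is deduced from a perfect integrality gap instance by means of Raghavendra's theorem. That is the only outside result we use. Our instance is the following.

\begin{theorem}\label{thm:gap}
There are a balanced LTF $P$ and an instance of $\CSP(P)$ with sixteen constraints, each on distinct variables, such that every assignment satisfies exactly eight constraints while the standard SDP has value $1$.
\end{theorem}

\begin{remark}
The plan of the proof is Potechin's: find four linear forms that work on a restricted set of integer vectors, remove the restriction, and merge the resulting predicates. Two of our tools are also his, namely unary encoding and the testing of equations by adding and subtracting a large linear form. Each of the three steps, however, is carried out differently.
\begin{enumerate}
\item His core comes from solving a system of moment equations, and its forms need constant terms and small perturbations. Our forms are the four coordinates. The second moments agree automatically, and one vector identity remains to be checked.
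\item He restricts the set of vectors with a chain of three permutation gadgets and computes their pairwise moments. We need no permutation gadgets. We pass to boolean variables first, and then each unwanted point is removed by a single inequality.
\item His merging step handles two forms, which must have arity a power of two and be balanced on every nontrivial Hamming layer. It needs a separate construction to arrange this and a case analysis of $\pm1$ matrices. We merge any number of arbitrary forms using one swap and one cyclic shift.
\end{enumerate}
\end{remark}

\begin{remark}
A proof of the unique games conjecture was recently announced \cite{OAI26}. We do not use it. Given the conjecture, the hardness in Theorem \ref{thm:main} is NP-hardness.
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} fixes definitions, and Section \ref{sec:criterion} states Raghavendra's theorem and the criterion we draw from it. Section \ref{sec:construction} contains the construction. Section \ref{sec:further} lists some open questions.

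\section{Preliminaries}\label{sec:prelim}
All linear forms below have integer coefficients and no constant term. A \emph{signed permutation} is a map that permutes the coordinates of a vector and negates some of them.

\begin{definition}
Let $P:\{\pm1\}^k\to\{\pm1\}$ be a predicate. An instance of $\CSP(P)$ is a list of constraints $P(b_1x_{i_1},\dots,b_kx_{i_k})=1$, where the $b_j$ are signs and the indices $i_1,\dots,i_k$ are distinct. The value of an assignment is the fraction of constraints it satisfies, and the optimum is the largest such value. We write $r_P$ for the fraction of inputs on which $P=1$.
\end{definition}

\begin{definition}
A unique game with $q$ labels is a graph with a permutation $\pi_{uv}$ of $\{1,\dots,q\}$ on each edge $(u,v)$. Its optimum is the largest fraction of edges on which a labeling $A$ of the vertices can have $\pi_{uv}(A(u))=A(v)$.
\end{definition}

\begin{definition}
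We call $\CSP(P)$ unique games hard with gap $(c,s)$ if there is a $\delta>0$ such that, for every $q$, some polynomial time reduction maps unique games with $q$ labels to instances of $\CSP(P)$ as follows.
\begin{enumerate}
\item A game with optimum at least $1-\delta$ goes to an instance with optimum at least $c$.
\item A game with optimum at most $\delta$ goes to an instance with optimum at most $s$.
\end{enumerate}
We call $P$ unique games hard to approximate if this holds with gap $(1-\epsilon,r_P+\epsilon)$ for every $\epsilon>0$.
\end{definition}

\begin{remark}
For a balanced LTF, negating an assignment changes its value from $\alpha$ to $1-\alpha$. Hence $r_P=\frac12$, and if the optimum is at most $\frac12+\epsilon$ then every assignment has value within $\epsilon$ of $\frac12$. So Theorem \ref{thm:main} includes the hardness of weak approximation that is also shown in \cite{Pot19}.
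\end{remark}

\section{A Criterion for Approximation Resistance}\label{sec:criterion}
\subsection{The standard SDP}
\begin{definition}
For an instance on $x_1,\dots,x_n$, a solution of the standard SDP consists of
\begin{enumerate}
\item a positive semidefinite matrix $(B_{ij})_{0\le i,j\le n}$ with unit diagonal, and
\item for each constraint, a distribution on assignments to its variables under which $\E[x_i]=B_{0i}$ and $\E[x_ix_j]=B_{ij}$ for all variables $x_i,x_j$ of that constraint.
\end{enumerate}
The SDP maximizes the average, over the constraints, of the probability that a constraint is satisfied under its own distribution.
\end{definition}

\begin{theorem}[Raghavendra {\cite[Theorem 1.1]{Rag08}}]\label{thm:rag}
If some instance of $\CSP(P)$ has SDP value at least $c$ and optimum at most $s$, then $\CSP(P)$ is unique games hard with gap $(c-\epsilon,s+\epsilon)$ for every $\epsilon>0$.
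\end{theorem}

\subsection{Gap systems}
The next definition adapts Potechin's perfect integrality gap instances to linear forms on an arbitrary domain. We say that several distributions on $\Z^n$ \emph{match} if each polynomial of degree at most two has the same expectation under all of them.

\begin{definition}
A gap system on a finite set $\Omega\subset\Z^n$ consists of linear forms $\ell_1,\dots,\ell_m$ and distributions $D_1,\dots,D_m$ on $\Omega$ such that
\begin{enumerate}
\item[(G1)] at each point of $\Omega$, half of the $\ell_a$ are positive and the other half are negative;
\item[(G2)] each $\ell_a$ is positive on the support of $D_a$;
\item[(G3)] the distributions $D_a$ match.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:criterion}
Suppose that $\{\pm1\}^k$ has a gap system with forms $L\circ g_1,\dots,L\circ g_m$, where $L$ is a linear form and the $g_a$ are signed permutations. Then $P=\sign(L)$ is a balanced LTF. The instance with constraints $P(g_ax)=1$ has SDP value $1$, and every assignment satisfies exactly half of its constraints. Consequently, $P$ is unique games hard to approximate.
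\end{lemma}
\begin{proof}
By (G1), $L$ vanishes nowhere on the cube and every assignment has value $\frac12=r_P$. Put $x_0=1$ and $B_{ij}=\E_{D_a}[x_ix_j]$. This matrix is positive semidefinite with unit diagonal, and by (G3) it does not depend on $a$. Together with the $D_a$ it forms an SDP solution, which has value $1$ by (G2). Now apply Theorem \ref{thm:rag}.
\end{proof}

\section{Constructing an approximation resistant LTF}\label{sec:construction}
\subsection{Overview}
We build four gap systems, each from the one before.
\begin{enumerate}
\item The core has four forms on a subset of $\Z^4$ (Lemma \ref{lem:core}).
\item Unary encoding gives four forms on a subset of a cube (Corollary \ref{cor:boolean}).
\item Slack variables give eight forms on a whole cube (Lemma \ref{lem:cube}).
\item Merging gives sixteen forms on a whole cube, all obtained from a single form by signed permutations (Lemma \ref{lem:merge}).
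\end{enumerate}

\subsection{The core}
Multiplying a point by $\lambda$ and dividing its weight by $\lambda^2$ leaves its contribution to the second moments unchanged. We use the sign of $\lambda$ to make a chosen coordinate positive, and its size to adjust the first moments.

\begin{lemma}\label{lem:core}
Let $V$ be the set of $v\in\{-117,-115,\dots,117\}^4$ with exactly two positive entries. There is a gap system on $V$ whose forms are the coordinates $v_1,v_2,v_3,v_4$.
\end{lemma}
\begin{proof}
Condition (G1) holds by the definition of $V$. Let $U$ consist of the twelve rearrangements of $(9,1,-1,-1)$, and set
\[
\lambda(1)=1,\qquad \lambda(9)=13,\qquad \lambda(-1)=-13.
\]
To sample from $D_a$, choose $u\in U$ with probability $\lambda(u_a)^{-2}/Z$ and output $v=\lambda(u_a)\,u$. By symmetry, the normalizing constant $Z$ does not depend on $a$. The output lies in $V$ and has $v_a=\lambda(u_a)u_a>0$, so (G2) holds.

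The second moments $\E_{D_a}[v_iv_j]=Z^{-1}\sum_{u\in U}u_iu_j$ do not depend on $a$. For the first moments, take $a=1$ and group the vectors $u$ according to whether $u_1$ is $1$, $9$ or $-1$:
\[
Z\,\E_{D_1}[v]=\sum_{u\in U}\frac{u}{\lambda(u_1)}
=(3,7,7,7)+\frac{(27,-1,-1,-1)}{13}-\frac{(-6,18,18,18)}{13}
=\frac{72}{13}\,(1,1,1,1).
\]
Each $D_a$ is obtained from $D_1$ by permuting coordinates, so it has the same mean. This proves (G3).
\end{proof}

\subsection{Encoding integers in unary}
\begin{lemma}\label{lem:unary}
Let $D_1,\dots,D_m$ be matching distributions, let $N\ge2$, and let $f$ be a linear form whose values on their supports lie in $\{-N,-N+2,\dots,N\}$. Draw $x$ from $D_a$, and then draw $s\in\{\pm1\}^N$ uniformly subject to $s_1+\dots+s_N=f(x)$. The $m$ resulting distributions of $(x,s)$ match.
\end{lemma}
\begin{proof}
We have $s_i^2=1$, $\sum_i s_i=f(x)$ and $\sum_{i\ne j}s_is_j=f(x)^2-N$. By symmetry among the $s_i$,
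\[
\E[s_i\mid x]=\frac{f(x)}{N},\qquad
\E[s_is_j\mid x]=\frac{f(x)^2-N}{N(N-1)}\quad(i\ne j).
\]
So the conditional expectation of any monomial of degree at most two in $(x,s)$ is a polynomial of degree at most two in $x$, and this polynomial does not depend on $a$.
\end{proof}

\begin{corollary}\label{cor:boolean}
Split $x\in\{\pm1\}^{468}$ into four blocks of length $117$, with sums $r_1(x),\dots,r_4(x)$. Let $\Omega_0$ be the set of $x$ for which exactly two of these sums are positive. Then $\Omega_0=-\Omega_0$, and there is a gap system on $\Omega_0$ with forms $r_1,\dots,r_4$.
\end{corollary}
\begin{proof}
The sums are odd and hence nonzero, which gives $\Omega_0=-\Omega_0$ and (G1). Starting from the distributions of Lemma \ref{lem:core}, apply Lemma \ref{lem:unary} with $N=117$ to each of $v_1,\dots,v_4$ in turn. Keep only the four new blocks. Their sums are the entries of $v$, so we obtain distributions on $\Omega_0$ satisfying (G2) and (G3).
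\end{proof}

\subsection{Testing equations with LTFs}
\begin{proposition}\label{prop:test}
Let $e_1,\dots,e_h$ be linear forms and let $K$ be a positive integer. There is an integer combination $T$ of the $e_i$ such that, for $x\in\{\pm1\}^n$, we have $T(x)=0$ if all $e_i(x)$ vanish, and $|T(x)|\ge K$ otherwise.
\end{proposition}
\begin{proof}
Choose an integer $M$ larger than every value of every $|e_i|$ on the cube, and let $T=K\sum_i M^ie_i$. If $j$ is the least index with $e_j(x)\ne0$, then $\sum_i M^ie_i(x)$ is not divisible by $M^{j+1}$, so it is a nonzero integer.
\end{proof}

We call $T$ a \emph{test} for the equations $e_i=0$. If $|\ell|<K$ on the cube, then $\ell+T$ and $\ell-T$ both equal $\ell$ at a solution of the equations, and they have opposite signs at every other point of the cube.

\subsection{Passing from a subset to a whole cube}
A vertex of the cube can be cut off by one inequality, a standard device in integer programming \cite{BJ72}. A slack variable turns the inequality into an equation, and by Lemma \ref{lem:unary} the slack can be written in unary without spoiling (G3).

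\begin{lemma}\label{lem:cube}
Let $n\ge4$, and suppose that $\Omega\subseteq\{\pm1\}^n$ satisfies $\Omega=-\Omega$ and has a gap system with $m$ forms. Then some cube $\{\pm1\}^{n'}$ has a gap system with $2m$ forms.
\end{lemma}
\begin{proof}
Let $(\ell_a,D_a)$ be the given system. For each $p\in\{\pm1\}^n\setminus\Omega$, introduce a block of variables $s^p\in\{\pm1\}^{n-2}$ and the equation
\begin{equation}\label{eq:slack}
\langle p,x\rangle=s^p_1+\dots+s^p_{n-2}.
\end{equation}
This equation fails when $x=p$, since its left side is then $n$. Thus every boolean solution $(x,s)$ of all the equations has $x\in\Omega$.

Conversely, if $x\in\Omega$ then $x\ne\pm p$, so $\langle p,x\rangle\in\{-(n-2),-(n-4),\dots,n-2\}$. Applying Lemma \ref{lem:unary} once for each $p$ therefore extends the $D_a$ to matching distributions $D'_a$ on solutions $(x,s)$.

Let $T$ be a test for the equations \eqref{eq:slack}, with $K$ larger than every value of every $|\ell_a|$ on the cube. Take the $2m$ forms $\ell_a\pm T$, and give both forms with index $a$ the distribution $D'_a$. At a non-solution the two forms in each pair have opposite signs. At a solution both equal $\ell_a(x)$, where $x\in\Omega$. So (G1) and (G2) follow from the same conditions for the given system, and (G3) was shown above.
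\end{proof}

\subsection{Merging many LTFs into one}
We give each form a slot of its own. A system of equations forces exactly one slot to be active, and rotating the slots selects the form that is applied to its contents.

\begin{lemma}\label{lem:merge}
Suppose that $\{\pm1\}^n$ has a gap system with $m$ forms, and let $k=2mn+1$. Then $\{\pm1\}^k$ has a gap system with $2m$ forms, all obtained from one form $L$ by signed permutations.
\end{lemma}
\begin{proof}
Index the given system $(\ell_a,D_a)$ by $a\in\Z/m\Z$. A point $w\in\{\pm1\}^k$ consists of a bit $t$ and, for each $a$, a slot holding two vectors $y^a,z^a\in\{\pm1\}^n$. Write $d^a=y^a-z^a$, and consider the equations
\begin{equation}\label{eq:slots}
d^a_i=d^a_1\quad\text{for all $a$ and $i$},\qquad\qquad \sum_a d^a_1=2(m-1)\,t.
\end{equation}
The last equation says that $\sum_a(2-t\,d^a_1)=2$. Each term is $0$, $2$ or $4$, so this holds exactly when one $d^c_1$ is $0$ and all the other $d^a_1$ equal $2t$. Hence $w$ is a solution of \eqref{eq:slots} if and only if there is an \emph{active} slot $c$ such that
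\begin{equation}\label{eq:active}
y^c=z^c,\qquad\qquad y^a=-z^a=(t,\dots,t)\quad\text{for all }a\ne c.
\end{equation}
Define
\[
R(w)=\sum_a\ell_a(y^a+z^a),\qquad\qquad L=R+T,
\]
where $T$ is a test for \eqref{eq:slots} with $K$ larger than every value of $|R|$ on the cube. At a solution with active slot $c$ we have $R(w)=2\ell_c(y^c)$.

We use two signed permutations. The swap $\sigma$ exchanges $y^a$ and $z^a$ for every $a$ and negates $t$. It fixes $R$ and negates both sides of each equation in \eqref{eq:slots}, so $L\circ\sigma=R-T$. The shift $\rho$ moves the contents of each slot $a$ to slot $a+1$ and fixes $t$. By \eqref{eq:active}, $\rho w$ is a solution if and only if $w$ is one, and the active slot advances by one. Our $2m$ forms are
\[
L_j^+=L\circ\rho^j=(R+T)\circ\rho^j,\qquad
L_j^-=L\circ\sigma\circ\rho^j=(R-T)\circ\rho^j\qquad(j\in\Z/m\Z).
\]

If $w$ is not a solution, then $L_j^+(w)$ and $L_j^-(w)$ have opposite signs for every $j$. If $w$ is a solution with active slot $c$ and $y^c=x$, then
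\begin{equation}\label{eq:value}
L_j^+(w)=L_j^-(w)=2\ell_{c+j}(x).
\end{equation}
As $j$ varies, $c+j$ takes each value once, so half of these numbers are positive and half are negative. This proves (G1).

For $x\in\{\pm1\}^n$, let $w(x)$ be the solution with $t=1$, active slot $0$, and $y^0=z^0=x$. Give both $L_j^+$ and $L_j^-$ the distribution of $w(x)$ with $x$ drawn from $D_j$. Then (G2) follows from \eqref{eq:value}. Each coordinate of $w(x)$ is a constant or a coordinate of $x$, and the map $x\mapsto w(x)$ does not depend on $j$. So (G3) follows from (G3) for the $D_j$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gap}]
Corollary \ref{cor:boolean} gives a gap system with four forms on a set $\Omega_0=-\Omega_0$. Lemma \ref{lem:cube} turns it into a gap system with eight forms on a whole cube. Lemma \ref{lem:merge} turns that into a gap system with sixteen forms, all obtained from one form $L$ by signed permutations. By Lemma \ref{lem:criterion}, both theorems hold with $P=\sign(L)$.
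\end{proof}

\begin{remark}\label{rem:arity}
Excluding points one at a time gives a very large arity, about $2^{480}$. This does not matter for the theorems, but it can be avoided. The proof of Lemma \ref{lem:cube} works for any list of inequalities $|f|\le N$ that defines $\Omega$, provided $N\ge2$ and $f\equiv N \pmod 2$ on the cube. It spends $N$ variables on each inequality.

In Corollary \ref{cor:boolean}, append independent triples $u^1,\dots,u^4\in\{\pm1\}^3$, each uniform subject to $u^a_1u^a_2u^a_3=\sign(r_a(x))$. Given $x$, these twelve bits are unbiased and pairwise independent, so the distributions still match. The four product conditions are equivalent to the $16$ inequalities
\[
\bigl|117\langle p,u^a\rangle-r_a(x)\bigr|\le350\qquad(1\le a\le4,\ \ p\in\{\pm1\}^3,\ \ p_1p_2p_3=1).
\]
Indeed, such an inequality says $r_a(x)>0$ when $u^a=p$, says $r_a(x)<0$ when $u^a=-p$, and always holds otherwise. It remains to exclude the $2560$ strings $p\in\{\pm1\}^{12}$ that do not have exactly two triples with positive product, which the inequalities $|\langle p,u\rangle|\le10$ do. This gives $n'=480+16\cdot350+2560\cdot10=31680$, and the arity is $16n'+1=506881$.
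\end{remark}

\section{Further Work}\label{sec:further}
We close with three questions.
\begin{enumerate}
\item What is the least arity of an approximation resistant balanced LTF? The bound in Remark \ref{rem:arity} is presumably far from the truth.
\item Proposition \ref{prop:test} produces weights at many different scales. How few distinct weights can a resistant balanced LTF have? The results of \cite{HP20} suggest looking beyond presidential type predicates.
\item Potechin \cite{Pot19} asks for a core whose distributions also agree on moments of higher degree. Can the rescaling in Lemma \ref{lem:core} be extended to give one?
\end{enumerate}

\end{document}
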